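\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cyl}{{\rm cyl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The perturbed delocalized APS theorem]{A short proof of the delocalized Atiyah--Patodi--Singer theorem for perturbed Dirac operators on $G$-proper manifolds}
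\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a connected linear real reductive group $G$, Piazza, Posthuma, Song and Tang proved a delocalized Atiyah--Patodi--Singer index formula on cocompact $G$-proper manifolds whose boundary Dirac operator becomes invertible after a smoothing perturbation. We give a short proof of their theorem. It uses one explicit parametrix, whose remainders have traces that can be read off directly. The perturbed heat kernel is needed only on the boundary, where it is controlled by a Dyson series and the spectral radius formula. We use no $b$-calculus, no resolvents with parameter and no relative cyclic cohomology. The same computation gives the index formula when $0$ is isolated in the spectrum of the boundary operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this article $G$ is a connected linear real reductive group and $g\in G$ is semisimple. We consider an even dimensional cocompact $G$-proper manifold $Y_0$ with boundary $X$, an equivariant Dirac operator $D_0$ on $Y_0$, of product type near $X$, and its extension $D$ to the associated manifold $Y$ with a cylindrical end. The orbital integral at $g$ defines traces $\tau^X_g$ and $\tau^Y_g$ on the Lafforgue algebras $\cL^\infty_{G,s}(X)$ and $\cL^\infty_{G,s}(Y)$.

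When the boundary operator $D_\partial$ is $L^2$-invertible, the pairing of $\tau^Y_g$ with the index class of $D$ was computed by Piazza, Posthuma, Song and Tang in \cite{PPST1}. With a view to the signature operator, they went on in \cite{PPST2} to allow perturbations of $D_\partial$ by elements of $\cL^c_G(X)$, the algebra of smooth invariant kernels of $G$-compact support. Their main theorem is the following.

\begin{theorem}[{\cite[Section 5]{PPST2}}]\label{thm:main}
Let $C\in\cL^c_G(X)$ be self-adjoint and suppose that $D_\partial+C$ is $L^2$-invertible. Then:
\begin{itemize}
\item[1)] the pair $(D,C)$ determines an index class
\[
\Ind(D,C)\in K_0(\cL^\infty_{G,s}(Y))\cong K_0(C^*(Y_0\subset Y,E)^G);
\]
\item[2)] the following integral converges:
\[
\eta_g(D_\partial+C):=\frac1{\sqrt\pi}\int_0^\infty\tau^X_g\big((D_\partial+C)e^{-r(D_\partial+C)^2}\big)\frac{dr}{\sqrt r};
\]
\item[3)] with ${\rm AS}_g(D_0)$ the Atiyah--Segal form and $c^g$ a cut-off function for the action of the centralizer of $g$ on $(Y_0)^g$,
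\[
\langle\tau^Y_g,\Ind(D,C)\rangle=\int_{(Y_0)^g}c^g\,{\rm AS}_g(D_0)-\frac12\eta_g(D_\partial+C).
\]
\end{itemize}
\end{theorem}

The proof in \cite{PPST2}, the only one we know, lifts $C$ to the $b$-calculus. It controls the perturbed heat kernels on $X$ and $Y$ through resolvents with parameter, and then passes to relative $K$-theory and relative cyclic cohomology. The resulting boundary term is identified with the eta invariant by a long matrix computation followed by a deformation argument. We replace all of these steps by two observations.

\begin{enumerate}
\item The perturbed heat kernel is needed only on $X$. There its small time behaviour follows from the Dyson series, and its large time behaviour from the spectral radius formula.
\item Let $\chi$ be a cut-off function on the end and put $P=D^++\chi^2C$. Let $Q_0$ be a parametrix of small propagation for the \emph{unperturbed} operator $D^+$. Let $R$ be the difference, on the cylinder $\RR\times X$, between $(\partial_x+D_\partial+C)^{-1}$ and the model of $Q_0$. Then
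\[
Q=Q_0+\chi R\chi
\]
is a parametrix for $P$ with continuous remainders. The terms in which $C$ appears explicitly contribute nothing to the difference of their traces. What is left is a local term for $D$ and the trace of the kernel of $R$ at $x=x'$, which is half the eta invariant up to an error that tends to zero.
\end{enumerate}

The same computation, with $C$ the projection $\Pi$ onto $\ker D_\partial$, gives the second index theorem of \cite{PPST2}. Here $D^+_\Theta=\varrho^{-\Theta}D^+\varrho^{\Theta}$, where $\varrho$ is an invariant boundary defining function of the $b$-manifold associated to $Y$.

\begin{theorem}[{\cite[Section 7]{PPST2}}]\label{thm:gap}
Suppose that ${\rm spec}_{L^2}(D_\partial)\cap(-\delta,\delta)=\{0\}$. For $\Theta\in(0,\delta)$ the operator $D^+_\Theta$ has an index class in $K_0(\cL^\infty_{G,s}(Y))$, independent of $\Theta$, and
\[
\langle\tau^Y_g,\Ind(D^+_\Theta)\rangle=\int_{(Y_0)^g}c^g\,{\rm AS}_g(D_0)-\frac12\big(\eta_g(D_\partial)+\tau^X_g(\Pi)\big).
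\]
\end{theorem}

The closest earlier argument is that of Hochs, Wang and Wang \cite{HWW1,HWW2}. In the spirit of \cite{APS}, they glue a heat parametrix to the exact inverse on the cylinder and take the traces of the remainders. We owe this strategy to them. They do not treat smoothing perturbations, and for a connected group they identify their index with the $K$-theoretic pairing only when $G/Z_g$ is compact, $Z_g$ being the centralizer of $g$. Trivializing perturbations go back to Melrose and Piazza \cite{MP}. Extending them by a cut-off function, outside the $b$-calculus, is done in \cite{LLP,Wahl}, and \cite{PPST2} remarks that this gives the same class. Deducing the decay of a heat semigroup from its spectrum in a smooth subalgebra is an idea of Lott \cite{Lott}, developed by Wahl \cite{Wahl}. Our use of the wave group follows Cheeger, Gromov and Taylor \cite{CGT}, and the comparison of traces of powers of the remainders is classical, see \cite{Atiyah}.

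Besides elementary elliptic theory and finite propagation speed, we quote three published results, stated as (A), (B) and (C) below. The first two are needed to formulate Theorem \ref{thm:main}, and the third is the local equivariant index theorem. No result of \cite{PPST2} is used, nor is the index formula of \cite{PPST1}.

\bigskip
\noindent{\bf Outline.} Section \ref{sect:prelim} sets up the algebras, traces and index classes. The heat kernel estimates are stated in Section \ref{sect:heat} and proved in Section \ref{sect:proofs}. In Section \ref{sect:eta} we construct $R$ and relate it to the eta invariant. Theorem \ref{thm:main} is proved in Section \ref{sect:aps} and Theorem \ref{thm:gap} in Section \ref{sect:gap}.

\section{Index classes and traces}\label{sect:prelim}

\subsection{The geometry and the algebras}
The operator $D_0$ is defined by a unitary Clifford action and a Clifford connection on a graded bundle $E=E^+\oplus E^-$. All data are $G$-invariant and of product type near $X$. We put $n=\dim Y_0$ and $Y=Y_0\cup((-\infty,0]\times X)$, with Riemannian distance $d$. The coordinate $x$ on the end is extended by $0$ to $Y_0$, and $\jb x=1+|x|$. On the end we identify $E^-$ with $E^+$, so that
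\[
D^\pm=\pm\partial_x+D_\partial .
\]
The same formula defines $D_\cyl$ on $\RR\times X$. We fix a smooth function $\chi(x)$ equal to $1$ for $x\le-3$ and to $0$ for $x\ge-2$. The letter $c$ stands for a constant that may change from line to line.

Let $K<G$ be maximal compact. By \cite{Abels} we can write $X=G\times_KS$ and $Y=G\times_KZ$, where $S$ is compact and $Z$ has the end $(-\infty,0]\times S$. Let $\Xi$ be Harish-Chandra's spherical function, let $\|h\|$ be the distance from $K$ to $hK$ in $G/K$, and put
\[
w_s(h)=\Xi(h)(1+\|h\|)^{-s}.
\]
For $p\in h_1Z$ and $q\in h_2Z$ we write $w_s(p,q)=w_s(h_1^{-1}h_2)$ and $\ell(p,q)=\|h_1^{-1}h_2\|$, and similarly on $X$ and $\RR\times X$. We have $\ell\le cd$ and $w_s\ge c^{-1}e^{-c\ell}$. Moreover $w_s(p,q)$ changes by a bounded factor when $p$ or $q$ moves a bounded distance.

Lafforgue's algebra $\cL_s(G)$ is the completion of $C_c(G)$ in the norm $\sup|f|/w_s$. The algebra $\cL^\infty_{G,s}(X)=(\cL_s(G)\hat\otimes\Psi^{-\infty}(S))^{K\times K}$ is topologized by the norms
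\[
\nu(k)=\sup_{h\in G}\,w_s(h)^{-1}\|k(\cdot,h\,\cdot)\|_{C^j(S\times S)}.
\]
The algebra $\cL^\infty_{G,s}(Y)$ is defined in the same way from smooth kernels on $Z\times Z$ that decay at a fixed exponential rate in both variables. We write $\cJ=C^*(Y_0\subset Y,E)^G$ for the norm closure of the smooth invariant kernels of $G$-compact support in $Y\times Y$, and $\cM$ for the algebra of bounded operators that multiply $\cJ$ into itself. The following facts hold for all sufficiently large $s$.

\begin{itemize}
\item[(A)] We have $w_s*w_s\le cw_s$, convolution with $w_s$ is bounded on $L^2(G)$, and $\int_{G/Z_g}w_s(hgh^{-1})\,d(hZ_g)<\infty$. See \cite{HC,Lafforgue}.
\item[(B)] The algebras $\cL^\infty_{G,s}(X)$ and $\cL^\infty_{G,s}(Y)$ are dense and holomorphically closed in $C^*(X)^G$ and $\cJ$ respectively. In particular $K_0(\cL^\infty_{G,s}(Y))\cong K_0(\cJ)$. See \cite{Lafforgue,PP2,PPST1}.
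\end{itemize}

We put $\cL(X)=\bigcap_s\cL^\infty_{G,s}(X)$, and let $\nu$ denote any of the above norms with $s$ large. By (A) we may rescale $\nu$ so that it is submultiplicative.

\subsection{Orbital integrals}
Let $M$ be $X$ or $Y$, and let $c_G$ be a cut-off function for the action of $G$. The trace of a continuous invariant kernel $k$ is
\[
\tau^M_g(k)=\int_{G/Z_g}\int_Mc_G(hgh^{-1}p)\tr\big(hgh^{-1}k(hg^{-1}h^{-1}p,p)\big)\,dp\,d(hZ_g).
\]
Replacing $p$ by $hg^{-1}p$ and unfolding, as in \cite{HW}, we obtain
\begin{equation}\label{trace}
\tau^M_g(k)=\int_{Z_g\backslash M}\tr\big(g\,k(g^{-1}p,p)\big)\,dp .
\end{equation}
Here $\int_{Z_g\backslash M}$ means integration against a smooth cut-off function for the action of $Z_g$. Since $Z_g$ is unimodular, the choice is irrelevant. Put
\[
\omega_s(p,q)=w_s(p,q)\jb{x(p)}^{-s}\jb{x(q)}^{-s}.
\]
By (A), $w_s(g^{-1}p,p)$ is integrable over $Z_g\backslash X$ and $\omega_s(g^{-1}p,p)$ is integrable over $Z_g\backslash Y$. In particular the trace $\tau^X_g$ is continuous on $\cL(X)$.

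The third result we quote is the local equivariant index theorem \cite[Chapter 6]{BGV}.

\begin{itemize}
\item[(C)] For every $\psi\in C_c^\infty(Y)$,
\[
\lim_{t\downarrow0}\int_Y\psi(p)\str\big(g\,e^{-tD^2}(g^{-1}p,p)\big)\,dp=\int_{Y^g}\psi\,{\rm AS}_g(D).
\]
\end{itemize}

This is usually stated for closed manifolds, but it is local by finite propagation speed. If $g$ has a fixed point, it lies in a compact subgroup and one doubles an invariant compact neighbourhood of the support of $\psi$. Otherwise both sides vanish.

\subsection{Kernels on $Y$}
Our kernels may jump where $x(p)=x(q)$, so we make room for this. Let $\Sigma\subset Y\times Y$ be the union of the diagonal and the set $\{x(p)=x(q)\le-1\}$.

\begin{definition}
An invariant kernel $k$ that is continuous off $\Sigma$ is \emph{localized} if $|k|\le c_s\omega_s$ for every $s$. It is \emph{admissible} if, for every $s$,
\[
|k(p,q)|\le c_s\big(1+d(p,q)^{1-n}\big)\,w_s(p,q)\jb{x(p)-x(q)}^{-s}.
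\]
\end{definition}

Localized kernels are admissible, and by (A) admissible kernels are bounded on $L^2$. Truncation shows that localized kernels lie in $\cJ$.

\begin{lemma}\label{lem:kernels}
If $T$ is admissible and $k$ is localized, then $Tk$ and $kT$ are localized and everywhere continuous, and $\tau^Y_g(Tk)=\tau^Y_g(kT)$. In particular $T\in\cM$.
\end{lemma}

\begin{proof}
The singularity of $T$ is integrable, and $\int\jb{x-x'}^{-s}\jb{x'}^{-s}dx'\le c\jb x^{-s}$. Together with (A) this gives
\[
\int_Y|T(p,z)|\,\omega_s(z,q)\,dz\le c\,\omega_s(p,q),
\]
and similarly in the other order. Each slice of $\Sigma$ has measure zero, and the contribution of a small ball about the singularity is uniformly small. So continuity follows by dominated convergence. By the same bound,
\[
\tau^Y_g(Tk)=\int_{Z_g\backslash(Y\times Y)}\tr\big(g\,T(g^{-1}p,z)k(z,p)\big)\,dz\,dp
\]
converges absolutely. By invariance the integrand equals $\tr(g\,k(z,p)T(p,gz))$, and the substitution $z\mapsto g^{-1}z$ turns the integral into $\tau^Y_g(kT)$.
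\end{proof}

Let $e_1$ be the projection of $E$ onto $E^-$.

\begin{lemma}\label{lem:pairing}
If $e$ is an idempotent and $e-e_1$ is localized and continuous, then $\langle\tau^Y_g,[e]-[e_1]\rangle=\tau^Y_g(e-e_1)$.
\end{lemma}

\begin{proof}
Fix $s$, and let $\cA$ be the completion of the smooth invariant kernels of $G$-compact support in the norm $\sup|k|/\omega_s$. It is a Banach algebra, continuously included in $\cJ$, and $\tau^Y_g$ is a continuous trace on it. It contains $e-e_1$.

Choose a smooth kernel $k$ of $G$-compact support close to $e-e_1$ in $\cA$. Let $e'$ be the Riesz idempotent of $e_1+k$ for the part of the spectrum near $1$, computed in $\cA+\CC e_1+\CC1$. Since $e'$ is close to $e$, the two are conjugate by an element of $1+\cA$. Hence they define the same class in $K_0(\cJ)$, and $\tau^Y_g(e'-e_1)=\tau^Y_g(e-e_1)$. By (B), $e'-e_1\in\cL^\infty_{G,s}(Y)$, so $\tau^Y_g(e'-e_1)$ is the pairing by definition.
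\end{proof}

\subsection{Index classes}\label{sect:classes}
Let $P:H^1(Y,E^+)\to L^2(Y,E^-)$ differ from $D^+$ by an element of $\cM$. A \emph{parametrix} for $P$ is an operator $Q\in\cM$, bounded from $L^2$ to $H^1$, such that
\[
S_0=1-QP,\qquad S_1=1-PQ,\qquad S_1P
\]
all extend to elements of $\cJ$. The index class is defined by the Connes--Skandalis idempotent:
\[
\Ind(P)=[e(P,Q)]-[e_1]\in K_0(\cJ),\qquad
e(P,Q)=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ S_1P&1-S_1^2\end{pmatrix}.
\]
It does not depend on $Q$, because the parametrices form a convex set.

\begin{lemma}\label{lem:stable}
Let $Q$ be a parametrix for $P$ and let $V\in\cM$. If $V\in\cJ$, or if $\|VQ\|<1$, then $P+V$ has a parametrix and $\Ind(P+V)=\Ind(P)$.
\end{lemma}

\begin{proof}
Let $P_\sigma=P+\sigma V$ for $\sigma\in[0,1]$. In the first case $Q$ is a parametrix for every $P_\sigma$. In the second case take $Q_\sigma=Q(1+\sigma VQ)^{-1}$. Its remainders satisfy
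\begin{gather*}
S_0(\sigma)=(1+\sigma QV)^{-1}S_0,\qquad S_1(\sigma)=S_1(1+\sigma VQ)^{-1},\\
S_1(\sigma)P_\sigma=S_1P+\sigma S_1VS_0(\sigma).
\end{gather*}
In both cases we obtain a continuous path of idempotents.
\end{proof}

The class of Theorem \ref{thm:main} is defined in \cite{PPST2} as follows. Take an even function $\rho\ge0$ in $C_c^\infty(\RR)$ with integral $1$, and let $\rho_\epsilon$ be convolution in $x$ with $\epsilon^{-1}\rho(x/\epsilon)$. Then, for $\epsilon$ small,
\begin{equation}\label{def-class}
\Ind(D,C):=\Ind(P_\epsilon),\qquad P_\epsilon=D^++\chi\,\rho_\epsilon C\,\chi .
\end{equation}
We shall show in Section \ref{sect:aps} that $P_\epsilon$ has a parametrix and that this class is independent of the choices.

\section{The heat kernel}\label{sect:heat}

We normalize Fourier transforms by $f(\lambda)=\int\hat f(u)e^{iu\lambda}du$, and put
\[
|f|_N=\sum_{j\le N}\int e^{N|u|}|\hat f^{(j)}(u)|\,du,\qquad \gamma_r(u)=(4\pi r)^{-1/2}e^{-u^2/4r}.
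\]
Thus $e^{-r\lambda^2}$ and $\lambda e^{-r\lambda^2}$ have Fourier transforms $\gamma_r$ and $i\gamma_r'$. The following estimate is standard \cite{CGT}.

\begin{lemma}\label{lem:cgt}
Let $A$ be $D_\partial$, $D_\cyl$ or $D$. For each $N$ there is $N'$ such that the kernel of $f(A)$, and its covariant derivatives of order at most $N$, are bounded by $c\,|f|_{N'}\,e^{-Nd(p,q)}$.
\end{lemma}

We call an operator on $\RR\times X$ \emph{rapid} if it is convolution in $x$ with a function $T:\RR\to\cL(X)$ that is continuous for $x\neq0$ and satisfies
\[
\sup_x\jb x^m\nu(T(x))<\infty\quad\text{for all }m\text{ and }\nu .
\]
We call it \emph{continuous} if $T$ is also continuous at $0$. If all $|f|_N$ are finite, Lemma \ref{lem:cgt} shows that $f(D_\partial)\in\cL(X)$ and that $f(D_\cyl)$ is rapid and continuous. Each of their seminorms is bounded by a multiple of some $|f|_N$.

From now on we make the following assumption.

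\begin{assumption}\label{ass}
The operator $B=D_\partial+C$ is $L^2$-invertible, and either
\begin{itemize}
\item[(a)] $C\in\cL^c_G(X)$ is self-adjoint, or
\item[(b)] $0$ is isolated in the spectrum of $D_\partial$ and $C=\Pi$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{prop:heat}
We have $C\in\cL(X)$. For $A=B$ or $D_\partial$, the operators $e^{-rA^2}$ and $Ae^{-rA^2}$ are continuous functions of $r>0$ with values in $\cL(X)$. For each $\nu$ there are $c,a>0$ such that
\begin{align}
\nu\big(e^{-rB^2}-e^{-rD_\partial^2}\big)\le c\sqrt r,\quad
\nu\big(Be^{-rB^2}-D_\partial e^{-rD_\partial^2}\big)&\le c&&(r\le1),\label{small}\\
\nu\big(Ce^{-rD_\partial^2}\big)+\nu\big(CD_\partial e^{-rD_\partial^2}\big)&\le c&&(r\le1),\label{smallC}\\
\nu\big(e^{-rB^2}\big)+\nu\big(Be^{-rB^2}\big)&\le ce^{-ar}&&(r\ge1).\label{large}
\end{align}
\end{proposition}

Both statements are proved in Section \ref{sect:proofs}.

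\section{Delocalized eta invariants and the inverse on the cylinder}\label{sect:eta}

By \eqref{large}, for every $t>0$ the integral
\[
\eta^t_g(B):=\frac1{\sqrt\pi}\int_t^\infty\tau^X_g\big(Be^{-rB^2}\big)\frac{dr}{\sqrt r}
\]
converges absolutely. The existence of $\eta_g(B)=\lim_{t\downarrow0}\eta^t_g(B)$ will come out of the proof of the index formula.

\subsection{The unperturbed parametrix}
For $0<t\le1$ let
\[
f_t(\lambda)=\frac{1-e^{-t\lambda^2}}\lambda=\int_0^t\lambda e^{-r\lambda^2}dr,\qquad\text{so that}\qquad\hat f_t=i\int_0^t\gamma_r'\,dr .
\]
Fix an even function $\theta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Split $f_t=a_t+b_t$, with $\hat a_t=\theta\hat f_t$ and $\hat b_t=(1-\theta)\hat f_t$, and put
\[
\phi_t:=1-\lambda a_t=e^{-t\lambda^2}+\lambda b_t .
\]
The function $a_t$ is odd, $\phi_t$ is even, and $\hat\phi_t$ is smooth and supported in $[-1,1]$. The decay of $\gamma_r$ away from $0$ shows that, for every $N$,
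\begin{equation}\label{b-small}
|b_t|_N+|\lambda b_t|_N\to0\quad\text{as }t\downarrow0 .
\end{equation}

Let $Q_0$, $Q_\cyl$ and $N_t$ be the components from $E^-$ to $E^+$ of $a_t(D)$, $a_t(D_\cyl)$ and $b_t(D_\cyl)$. Let $\Phi^\pm$ be the diagonal components of $\phi_t(D)$. The two diagonal components of $\phi_t(D_\cyl)$ coincide, and we call them $\Phi_\cyl$. Then
\begin{equation}\label{unperturbed}
\begin{gathered}
Q_0D^+=1-\Phi^+,\qquad D^+Q_0=1-\Phi^-,\\
Q_\cyl D^+_\cyl=D^+_\cyl Q_\cyl=1-\Phi_\cyl .
\end{gathered}
\end{equation}
The $Q$'s and $\Phi$'s have propagation at most $1$. By finite propagation speed, $Q_0\chi=Q_\cyl\chi$ and $\chi Q_0=\chi Q_\cyl$, and likewise for $\Phi^\pm$ and $\Phi_\cyl$. The $\Phi$'s are smoothing, so $Q_0$ is a pseudodifferential operator of order $-1$. It is $G$-invariant and translation invariant far out on the end, hence admissible.

\subsection{The operator $R$}
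The operator $P_\cyl=\partial_x+B$ is an isomorphism from $H^1$ to $L^2$, because $P_\cyl^*P_\cyl=P_\cyl P_\cyl^*=-\partial_x^2+B^2$ is invertible. We define
\[
R:=P_\cyl^{-1}-Q_\cyl .
\]

\begin{proposition}\label{prop:R}
The operators $CQ_\cyl$ and $Q_\cyl C$ are rapid. The operator $R$ is rapid and continuous, and
\[
\tau^X_g(R(0))-\tfrac12\eta^t_g(B)\to0\quad\text{as }t\downarrow0 .
\]
\end{proposition}

\begin{proof}
For $A=B$ or $D_\partial$, the operator $(-\partial_x+A)e^{-r(-\partial_x^2+A^2)}$ is convolution with
\[
k^A_r(x)=-\gamma_r'(x)\,e^{-rA^2}+\gamma_r(x)\,Ae^{-rA^2}.
\]
By the spectral theorem $P_\cyl^{-1}=\int_0^\infty k^B_r\,dr$ and $Q_\cyl=\int_0^tk^{D_\partial}_rdr-N_t$. Therefore
\begin{equation}\label{R}
R=\int_0^t\big(k^B_r-k^{D_\partial}_r\big)\,dr+\int_t^\infty k^B_r\,dr+N_t .
\end{equation}
By scaling,
\[
\jb x^m\gamma_r(x)\le c\,r^{-1/2}(1+r)^{m/2},\qquad \jb x^m|\gamma_r'(x)|\le c\,r^{-1}(1+r)^{m/2}.
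\]
So, in each norm $\sup_x\jb x^m\nu(\cdot)$, the first integrand in \eqref{R} is $O(r^{-1/2})$ by \eqref{small}, and the second decays exponentially by \eqref{large}. Hence $R$ is rapid and continuous.

Now evaluate \eqref{R} at $x=0$ and apply $\tau^X_g$. The first term is $O(\sqrt t)$ and the third tends to $0$ by \eqref{b-small}. The second is $\frac12\eta^t_g(B)$, since $\gamma_r'(0)=0$ and $\gamma_r(0)=(4\pi r)^{-1/2}$.

Finally, $CQ_\cyl$ is convolution with $\int_0^tCk^{D_\partial}_r(x)\,dr-CN_t(x)$. This function is bounded in $\cL(X)$, by \eqref{smallC} and the identity $\int_0^\infty|\gamma'_r(x)|\,dr=\frac12$ for $x\ne0$. It is continuous for $x\neq0$ and vanishes for $|x|>1$. The same argument applies to $Q_\cyl C$, using the adjoint of \eqref{smallC}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:heat} does not use that $X$ is a boundary. By \eqref{small}, the eta integrands of $B$ and $D_\partial$ differ by $O(r^{-1/2})$ near $r=0$. The unperturbed integral converges at $0$ on any cocompact $G$-proper manifold without boundary \cite[Section 5]{PPST1}. So we also recover the convergence of $\eta_g(B)$ on such manifolds, proved in \cite[Section 4]{PPST2}. This is not used below.
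\end{remark}

\section{The delocalized index theorem}\label{sect:aps}

We put
\[
P=D^++\chi^2C,\qquad Q=Q_0+\chi R\chi .
\]
Here $C$ acts in the $X$ variable, so it commutes with $\partial_x$ and with functions of $x$. The operator $\chi^2C$ preserves continuous localized kernels on either side, by (A), and so lies in $\cM$.

\begin{theorem}\label{thm:P}
Under Assumption \ref{ass}, $Q$ is a parametrix for $P$, the limit $\eta_g(B)$ exists, and
\[
\langle\tau^Y_g,\Ind(P)\rangle=\int_{(Y_0)^g}c^g\,{\rm AS}_g(D_0)-\frac12\eta_g(B).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the remainders.}
The operator $Q$ is admissible by Proposition \ref{prop:R}, and it is bounded from $L^2$ to $H^1$. From $D^+_\cyl=P_\cyl-C$ and \eqref{unperturbed} we get
\[
RD^+_\cyl=\Phi_\cyl-Q_\cyl C-RC,\qquad D^+_\cyl R=\Phi_\cyl-CQ_\cyl-CR .
\]
Expanding $QP$ and $PQ$ with these identities and $[D^+,\chi]=\chi'$ gives
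\begin{equation}\label{S}
\begin{aligned}
S_0&=(\Phi^+-\chi\Phi_\cyl\chi)+[\chi,Q_\cyl C]\chi+\chi R\chi'+\chi RC\chi(1-\chi^2),\\
S_1&=(\Phi^--\chi\Phi_\cyl\chi)-\chi[\chi,CQ_\cyl]-\chi'R\chi+\chi(1-\chi^2)CR\chi .
\end{aligned}
\end{equation}
Every term is localized and continuous, for the following reasons.
\begin{itemize}
\item The kernel of $\Phi^\pm-\chi\Phi_\cyl\chi$ is smooth. It vanishes when $d(p,q)>1$ or when one of the points has $x\le-4$, so it has $G$-compact support.
\item The commutators have kernels $(\chi(x)-\chi(x'))T(x-x')$ with $T$ rapid, supported where $x,x'\in[-4,-1]$. The first factor vanishes where the second may jump.
\item The other terms have the form $\alpha T\beta$, with $T$ rapid and continuous and with one of the functions $\alpha(x)$, $\beta(x)$ compactly supported.
\end{itemize}
Next, $(\Phi^--\chi\Phi_\cyl\chi)D^+$ is smooth with $G$-compact support, and
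\begin{equation}\label{SP}
\begin{aligned}
R\chi D^+&=(\Phi_\cyl-Q_\cyl C-RC)\chi-R\chi',\\
[\chi,CQ_\cyl]D^+&=[C\Phi_\cyl,\chi]+CQ_\cyl\chi'.
\end{aligned}
\end{equation}
Inserting these in \eqref{S} shows that $S_1D^+$ is localized, though possibly discontinuous. Hence so is $S_1P$, and $Q$ is a parametrix.

\smallskip
\emph{Step 2: the pairing.}
The operator $Q'=Q(1+S_1)$ is a parametrix with remainders $S_0^2$ and $S_1^2$. Each entry of $e(P,Q')-e_1$ is a sum of products of a localized kernel with an admissible one. By Lemmas \ref{lem:kernels} and \ref{lem:pairing},
\[
\langle\tau^Y_g,\Ind(P)\rangle=\tau^Y_g(S_0^4)-\tau^Y_g(S_1^4).
\]
For $j\ge1$ the kernel $S_1^jP$ is localized, so Lemma \ref{lem:kernels} gives
\[
\tau^Y_g(S_0^j-S_0^{j+1})=\tau^Y_g(Q\cdot S_1^jP)=\tau^Y_g(S_1^jP\cdot Q)=\tau^Y_g(S_1^j-S_1^{j+1}).
\]
Summing over $j=1,2,3$, we find that the pairing equals $\tau^Y_g(S_0)-\tau^Y_g(S_1)$.

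\smallskip
\emph{Step 3: the traces.}
Since $g$ preserves $x$, formula \eqref{trace} sees a kernel only where $x=x'$. The commutators in \eqref{S} therefore have trace zero, while
\[
\tau^Y_g(\alpha T\beta)=\tau^X_g(T(0))\int\alpha\beta\,dx .
\]
The last terms of $S_0$ and $S_1$ have equal traces, because $\tau^X_g(R(0)C)=\tau^X_g(CR(0))$. The terms containing $\chi'$ contribute $\tau^X_g(R(0))\int2\chi\chi'\,dx=-\tau^X_g(R(0))$. Thus, for every $t\in(0,1]$,
\begin{equation}\label{exact}
\langle\tau^Y_g,\Ind(P)\rangle=\int_{Z_g\backslash Y}\str\big(g\,\phi_t(D)(g^{-1}p,p)\big)\,dp-\tau^X_g(R(0)).
\end{equation}

\smallskip
\emph{Step 4: the limit $t\downarrow0$.}
The integrand in \eqref{exact} is supported in
\[
\Omega=\{p\in Y:\ d(g^{-1}p,p)\le1,\ x(p)\ge-4\}.
\]
This set is compact modulo $Z_g$. Indeed, write $p\in\Omega$ as $hy$, with $y$ in a fixed compact set. By properness, $h^{-1}gh$ stays in a compact subset of $G$. The conjugacy class of the semisimple element $g$ is closed, so $Z_gh$ stays in a compact subset of $Z_g\backslash G$.

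The integral in \eqref{exact} is therefore an integral over $Y$ against a fixed function $\psi\in C^\infty_c(Y)$ that agrees on $\Omega$ with a cut-off function for $Z_g$. By \eqref{b-small} and Lemma \ref{lem:cgt}, the kernel of $\phi_t(D)-e^{-tD^2}$ tends to $0$ uniformly. By (C) the integral tends to
\[
\int_{Y^g}\psi\,{\rm AS}_g(D)=\int_{(Y_0)^g}c^g\,{\rm AS}_g(D_0).
\]
The equality holds because $(Y_0)^g\subset\Omega$, and because on the end ${\rm AS}_g(D)$ is pulled back from $X^g$ and has no top degree part.

The left hand side of \eqref{exact} does not depend on $t$. Hence $\tau^X_g(R(0))$ has a limit as $t\downarrow0$. By Proposition \ref{prop:R}, $\eta_g(B)$ exists and this limit is $\frac12\eta_g(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to compare $P$ with the operator $P_\epsilon$ of \eqref{def-class}. The difference $V=P_\epsilon-P=\chi(\rho_\epsilon-1)C\chi$ lies in $\cM$. The Fourier multiplier of $\rho_\epsilon-1$ is $O(\epsilon|\lambda|)$, so $V$ has norm $O(\epsilon)$ from $H^1$ to $L^2$. Taking $Q$ with $t=1$, we have $\|VQ\|<1$ for $\epsilon$ small.

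By Lemma \ref{lem:stable}, $P_\epsilon$ has a parametrix and $\Ind(P_\epsilon)=\Ind(P)$. In particular the class does not depend on $\rho$ or on small $\epsilon$. Changing $\chi$ changes $P_\epsilon$ by an element of $\cJ$, so by the same lemma the class does not depend on $\chi$. With (B) this proves 1), and Theorem \ref{thm:P} gives 2) and 3).
\end{proof}

\section{Further results: the gap case}\label{sect:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We apply Theorem \ref{thm:P} with $C=\Pi$. Since $Be^{-rB^2}=D_\partial e^{-rD_\partial^2}+e^{-r}\Pi$, the invariant $\eta_g(D_\partial)$ exists and
\[
\eta_g(D_\partial+\Pi)=\eta_g(D_\partial)+\tau^X_g(\Pi).
\]
It therefore suffices to show that $D^+_\Theta$ has a parametrix and that $\Ind(D^+_\Theta)=\Ind(D^++\chi^2\Pi)$.

Changing $\varrho$ conjugates $D^+_\Theta$ by a positive invariant function that is bounded together with its inverse and its derivative. This affects neither assertion. So we may take $\log\varrho$ to be a primitive of $\chi^2$, and then $D^+_\Theta=D^++\Theta\chi^2$.

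For $\sigma\in[0,1]$ put $C_\sigma=\sigma\Theta+(1-\sigma)\Pi$. The operator $B_\sigma=D_\partial+C_\sigma$ is invertible because $0<\Theta<\delta$. Define $P$, $R$ and $Q$ as before, with $C_\sigma$ in place of $C$. They depend continuously on $\sigma$, and the algebraic identities \eqref{S} and \eqref{SP} still hold.

The resolvent $(i\lambda+B_\sigma)^{-1}$ is a $C_0$-function of $D_\partial$, and as a function of $\lambda$ it belongs to $C_0(\RR,C^*(X)^G)$. Hence $(\partial_x+B_\sigma)^{-1}$ is a norm limit of continuous rapid operators. Approximating $\hat a_t$ in $L^1$ by elements of $C_c^\infty(-1,1)$ shows that $Q_\cyl$ is a norm limit of such operators with propagation at most $1$. Step 1 above, applied to the approximants, now shows that $Q\in\cM$ and that $S_0$, $S_1$ and $S_1P$ lie in $\cJ$. So $e(P,Q)$ is a continuous path of idempotents, which joins the two index classes.
\end{proof}

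\section{The heat kernel: proofs}\label{sect:proofs}

We use two standard facts about $A=D_\partial$, $D_\cyl$ or $D$. First, $e^{iuA}$ is unitary and has propagation at most $|u|$. Second, the underlying manifold has bounded geometry. So, by elliptic estimates and Sobolev embedding, the derivatives of the kernel of an operator $T$ up to a given order are uniformly bounded by $c\,\|(1+A^2)^mT(1+A^2)^m\|$, for $m$ large.

\begin{proof}[Proof of Lemma \ref{lem:cgt}]
Using a translation invariant partition of unity, write $f=\sum_{k\in\mathbb Z}f_k$ with $\hat f_k$ supported in $[k-1,k+1]$. Then $f_k(A)$ has propagation at most $|k|+1$, and
\[
\|(1+A^2)^{2m}f_k(A)\|\le c\sum_{j\le4m}\int_{k-1}^{k+1}|\hat f^{(j)}(u)|\,du .
\]
Now sum over those $k$ with $|k|+1\ge d(p,q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heat}]
Write $A=D_\partial$. By Lemma \ref{lem:cgt}, $e^{-rA^2}$ and $Ae^{-rA^2}$ are continuous in $r>0$ with values in $\cL(X)$.

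\smallskip
\emph{Small time, case} (a). The operator $(1+A^2)^mC(1+A^2)^m$ is bounded for every $m$. Hence each derivative of the kernel of $e^{iuA}Ce^{ivA}$ is bounded uniformly in $u$ and $v$. This kernel is supported where $\ell\le c(1+|u|+|v|)$, so
\begin{equation}\label{wave}
\nu\big(e^{iuA}Ce^{ivA}\big)\le c\,e^{c(|u|+|v|)}.
\end{equation}
The same bound holds with $AC$ or $CA$ in place of $C$, which gives continuity in $(u,v)$. Setting $u=0$ and integrating against $\gamma_r(v)$ gives \eqref{smallC}.

Next consider the Dyson series
\[
W(u):=e^{iuB}-e^{iuA}=\sum_{k\ge1}(iu)^k\int_{\Delta_k}e^{i\sigma_0uA}Ce^{i\sigma_1uA}\cdots Ce^{i\sigma_kuA}\,d\sigma .
\]
The $k$-th integrand is a product of $k$ operators as in \eqref{wave}, and the simplex $\Delta_k$ has volume $1/k!$. So the series converges in $\cL(X)$, and
\[
\nu(W(u))\le\big(e^{c|u|}-1\big)e^{c|u|}\le c|u|\,e^{2c|u|}.
\]
The continuity in $r$ and the estimates \eqref{small} now follow from
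\[
e^{-rB^2}-e^{-rA^2}=\int\gamma_r(u)W(u)\,du,\qquad Be^{-rB^2}-Ae^{-rA^2}=i\int\gamma_r'(u)W(u)\,du,
\]
on substituting $u=\sqrt r\,v$.

\smallskip
\emph{Small time, case} (b). The operator $\Pi$ is the Riesz projection of $e^{-A^2}$ at the isolated point $1$ of its spectrum, so $\Pi\in\cL(X)$ by (B). The continuity in $r$ and the estimates \eqref{small} and \eqref{smallC} follow from $\Pi A=0$ and
\[
e^{-rB^2}=e^{-rA^2}-(1-e^{-r})\Pi,\qquad Be^{-rB^2}=Ae^{-rA^2}+e^{-r}\Pi .
\]

\smallskip
\emph{Large time.} In both cases $H=e^{-B^2}$ belongs to $\cL(X)$. Since $B$ is invertible, $H$ has norm less than $1$ on $L^2$. By (B), the spectrum of $H$ in $\cL^\infty_{G,s}(X)$ lies in the open unit disc. The same is then true in the Banach algebra obtained by completing with respect to $\nu$. The spectral radius formula gives $\nu(H^k)\le ce^{-ak}$ for some $a>0$.

Finally write $r=k+r'$, with $k\ge0$ an integer and $r'\in[1,2)$. Then $e^{-rB^2}=H^ke^{-r'B^2}$ and $Be^{-rB^2}=H^kBe^{-r'B^2}$, and \eqref{large} follows.
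\end{proof}

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. 212 (1974), 1--19.

\bibitem{Atiyah} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{HC} Harish-Chandra, \emph{Discrete series for semisimple Lie groups II}, Acta Math. 116 (1966), 1--111.

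\bibitem{HWW1} P. Hochs, B.-L. Wang and H. Wang, \emph{An equivariant Atiyah--Patodi--Singer index theorem for proper actions I: the index formula}, Int. Math. Res. Not. IMRN (2023), no. 4, 3138--3193.

\bibitem{HWW2} P. Hochs, B.-L. Wang and H. Wang, \emph{An equivariant Atiyah--Patodi--Singer index theorem for proper actions II: the $K$-theoretic index}, Math. Z. 301 (2022), 1333--1367.

\bibitem{HW} P. Hochs and H. Wang, \emph{A fixed point formula and Harish-Chandra's character formula}, Proc. Lond. Math. Soc. 116 (2018), 1--32.

\bibitem{Lafforgue} V. Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002), 1--95.

\bibitem{LLP} E. Leichtnam, J. Lott and P. Piazza, \emph{On the homotopy invariance of higher signatures for manifolds with boundary}, J. Differential Geom. 54 (2000), 561--633.

\bibitem{Lott} J. Lott, \emph{Diffeomorphisms, analytic torsion and noncommutative geometry}, Mem. Amer. Math. Soc. 141 (1999), no. 673.

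\bibitem{MP} R. B. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997), 99--180.

\bibitem{PP2} P. Piazza and H. Posthuma, \emph{Higher genera for proper actions of Lie groups, II: the case of manifolds with boundary}, Ann. K-Theory 6 (2021); arXiv:2010.02783.

\bibitem{PPST1} P. Piazza, H. Posthuma, Y. Song and X. Tang, \emph{Higher orbital integrals, rho numbers and index theory}, Math. Ann. 391 (2025), 3687--3763.

\bibitem{PPST2} P. Piazza, H. Posthuma, Y. Song and X. Tang, \emph{Delocalized eta invariants of the signature operator on $G$-proper manifolds}, arXiv:2307.09252.

\bibitem{Wahl} C. Wahl, \emph{The Atiyah--Patodi--Singer index theorem for Dirac operators over $C^*$-algebras}, Asian J. Math. 17 (2013); arXiv:0901.0381.

\end{thebibliography}

\end{document}
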